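\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\eps}{\varepsilon}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\OPT}{\mathbf{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\poly}{\operatorname{poly}}

\title{Maximum Coverage in Turnstile Streams\\ with Space Linear in $1/\eps$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maximum coverage asks for $k$ out of $d$ subsets of $[n]$ whose union is as large as possible. We give a polynomial-time, one-pass turnstile streaming algorithm that achieves a $(1-1/e-\eps)$ approximation with $\tO(d/\eps)$ space and polylogarithmic update time. The previous bound was $\tO(d/\eps^3)$. When post-processing time is unrestricted, we achieve a $(1-\eps)$ approximation with $\tO(d/\eps^2)$ space, which matches a known lower bound. We also show that the $\tO(d/\eps)$ bound is optimal for polynomial-time algorithms, up to logarithmic factors, under a hypothesis on the hardness of refuting vertex covers in random hypergraphs.
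\end{abstract}

\section{Introduction}
In maximum coverage we receive $d$ subsets of a universe of $n$ items and a budget $k$, and we want $k$ subsets that cover as many items as possible. The greedy algorithm achieves a $1-1/e$ approximation \cite{NWF78}, and no polynomial-time algorithm achieves a better constant unless P $=$ NP \cite{F98}. We study the problem in the turnstile streaming model, where items enter and leave the subsets in an arbitrary order and the algorithm sees each update once.

Ene, Epasto, Mirrokni, Nguyen, Nguyen, Woodruff, and Zhong~\cite{EEM25} gave the first algorithm in this model. It achieves a $(1-1/e-\eps)$ approximation with $\tO(d/\eps^3)$ space and $\tO(1)$ update time. The factor $d$ is necessary, so the remaining question is the dependence on $\eps$.

A natural target is $d/\eps^2$, the cost of estimating the size of every subset to within $1\pm\eps$. We show that this is the right answer for a $(1-\eps)$ approximation. For a $(1-1/e-\eps)$ approximation we go below it, to $\tO(d/\eps)$, by measuring most subsets only coarsely. Both algorithms are linear sketches, so they also apply when the input is split among machines.

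\subsection{Related Work}
Bateni, Esfandiari, and Mirrokni~\cite{BEM17} obtain $\tO(d/\eps^3)$ space in insertion-only streams. They sample items and truncate those that lie in many subsets, and \cite{EEM25} implements this as a linear sketch. To our knowledge, $\tO(d/\eps^3)$ was the best bound without a polynomial dependence on $k$, even without deletions. McGregor and Vu~\cite{MV19} obtain $\tO(d/\eps^2)$ space when each subset arrives whole. They also obtain a $(1-\eps)$ approximation with $\tO(dk/\eps^2)$ space and exponential time.

Other work treats coarser approximations \cite{IV19}, multiple passes and random order \cite{CMW24}, and adaptive access to random uncovered items \cite{S26}.

On the lower bound side, any approximation better than $1/2$ by a constant requires $\Omega(d)$ space \cite{BEM17}. Assadi~\cite{A17} shows that a $(1-\eps)$ approximation requires $\tilde\Omega(d/\eps^2)$ space, even with polylogarithmically many passes.

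\subsection{Our Contributions}
\textbf{Maximum Coverage Results.} The input is an $n\times d$ integer matrix $\bA$, and subset $j$ contains item $i$ when $A_{ij}\ne0$.

\begin{theorem}\label{thm:main}
Given an $n\times d$ matrix $\bA$, $k\in[d]$, and $\eps\in[0,1)$, there is a one-pass turnstile streaming algorithm that outputs a $(1-1/e-\eps)$ approximation to maximum coverage with probability at least $1-1/(nd)$. It uses $\tO(d\cdot\min\{1/\eps,k\})$ space, $\tO(1)$ update time, and polynomial post-processing time.
\end{theorem}

This improves Theorem 1.1 of \cite{EEM25} by a factor of $1/\eps^2$. The case $\eps=0$ gives the ratio $1-1/e$ itself in $\tO(dk)$ space.

\begin{theorem}\label{thm:exp}
Given $\bA$, $k\in[d]$, and $\eps\in(0,1)$, there is a one-pass turnstile streaming algorithm that outputs a $(1-\eps)$ approximation with probability at least $1-1/(nd)$. It uses $\tO(d/\eps^2)$ space, $\tO(1)$ update time, and $d^{k}\poly(nd)$ post-processing time.
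\end{theorem}

By \cite{A17}, this space bound is optimal up to logarithmic factors.

\medskip\noindent\textbf{Fingerprinting Results.} Targeted fingerprinting asks for $k$ columns that separate as many rows as possible from a given row $u$. The reduction of \cite{EEM25} gives the following.

\begin{corollary}\label{cor:fing}
Theorems \ref{thm:main} and \ref{thm:exp} also hold for targeted fingerprinting.
\end{corollary}

\noindent\textbf{Lower Bound Results.} Theorem \ref{thm:exp} beats $1-1/e$ in $\tO(d)$ space with exponential time. A lower bound matching Theorem \ref{thm:main} must therefore use a computational assumption. We formulate one in the style of Feige~\cite{F02} and Barak, Kindler, and Steurer~\cite{BKS13}.

\begin{hypothesis}\label{hyp}
There is a constant $c\in(0,1]$ such that the following holds for all efficiently computable $q=q(k)$ and $n=n(k)$ with $\log^7k\le q\le k^c$ and $n\le q^2k$. No randomized polynomial-time test, given $n$ edges of size $q$ on $qk$ vertices, satisfies both of these conditions for all large $k$:
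\begin{enumerate}
\item It accepts with probability at least $1/2$ whenever some $k$ vertices meet at least $(1-2/q)n$ edges.
\item It accepts with probability at most $1/4$ when the edges are independent and uniformly random.
\end{enumerate}
\end{hypothesis}

The evidence for it comes from pairwise independence. Output a random unit vector of $\{0,1\}^q$ with probability $1-1/q$, the all-ones vector with probability $1/q^2$, and zero otherwise. The coordinates are pairwise independent with mean $1/q$, and the output is zero with probability less than $1/q$. Kothari, Mori, O'Donnell, and Witmer~\cite{KMOW17} show that such distributions defeat constant-degree sum-of-squares refutation in a closely related random model, which allows large alphabets and growing arity.

\begin{theorem}\label{thm:lb}
Assume Hypothesis \ref{hyp} and take $q=q(k)$ as there. Let $d=3000q^2k$ and $\eps=1/q$. Every polynomial-time one-pass turnstile algorithm that outputs a $(1-1/e-\eps)$ approximation with probability $2/3$ uses $\Omega(d/(\eps\log^6d))$ bits for infinitely many $k$, even when $n\le d$.
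\end{theorem}

So Theorem \ref{thm:main} is conditionally optimal when $1/\eps$ lies between a power of $\log d$ and a small power of $d$. We do not know how to derive this from a worst-case assumption. Theorems \ref{thm:main} and \ref{thm:exp} are unconditional.

\subsection{Road Map}
Section \ref{sec:prelim} contains the preliminaries and the sampling sketch used by both algorithms. Section \ref{sec:main} proves Theorem \ref{thm:main} and Corollary \ref{cor:fing}. Section \ref{sec:exp} proves Theorem \ref{thm:exp}, and Section \ref{sec:lb} proves Theorem \ref{thm:lb}.

\section{Preliminaries}\label{sec:prelim}
\textbf{Notation.} We identify items with rows and subsets with columns. Let $C_j=\{i:A_{ij}\neq0\}$, $C(S)=\bigcup_{j\in S}C_j$, $f(S)=|C(S)|$, and $\OPT=\max_{|S|\le k}f(S)$. We write $\deg_R(i)$ for the number of columns of $R$ that contain row $i$, and $\deg(i)=\deg_{[d]}(i)$. The notation $\tO(\cdot)$ hides powers of $\log(nd)$.

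Let $\lambda=c_0\lceil\log_2(2nd)\rceil$ for a large constant $c_0$. An event holds \emph{with high probability} if it fails with probability at most $(nd\lambda)^{O(1)}e^{-\Omega(\lambda)}$, where the hidden constants do not depend on $c_0$.

\subsection{Streaming Model}
The matrix starts at zero, and each update adds an integer to one entry. The stream length and the update magnitudes are at most $\poly(nd)$. The stream is fixed independently of the algorithm's random bits.

\subsection{Linear Sketches}
We use two standard linear sketches for integer vectors of polynomial dimension and magnitude. Both have $\tO(1)$ update time and polynomial decoding time, and both are correct with high probability.
\begin{itemize}
\item A \emph{$B$-sparse recovery sketch} has size $\tO(B)$. It returns the vector if the vector has at most $B$ nonzero entries, and FAIL otherwise (see \cite{CF14}).
\item An \emph{$L_0$ sketch} of size $\tO(1)$ estimates the number of nonzero entries to within a factor of $2$ \cite{KNW10}.
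\end{itemize}
As in \cite{EEM25}, we test coverage by a fixed set $J$ of columns with a random linear combination. If the $z_j$ are uniform in $[2^\lambda]$, then with high probability the \emph{test vector} $(\sum_{j\in J}z_jA_{ij})_{i\in[n]}$ has support $C(J)$.

The next sketch samples rows and recovers those not covered by a \emph{mask} $Q$. The hashing of rows into buckets follows \cite{EEM25}.

\begin{lemma}[Masked-Sample]\label{lem:sample}
Let $p\in[1/\poly(nd),1]$ be a power of two, let $R,Q\subseteq[d]$, and let $D\ge1$ and $B\ge\lambda$. There is a linear sketch of size $\tO(B+D+d)$, with $\tO(1)$ update time and polynomial decoding time, that has the following properties.
\begin{enumerate}
\item[(a)] It can be coupled with a set $X$ that contains each row independently with probability $p$. With high probability it outputs either FAIL, or the set $X\cap C(Q)$ together with all nonzero entries of $\bA$ in $(X\setminus C(Q))\times R$.
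\item[(b)] If $\deg_R(i)\le D$ for every $i\notin C(Q)$, then it fails with probability at most $\mu/B$ plus the error terms above, where $\mu=p\,\big(f(Q)+\sum_i\min\{\deg_R(i),D\}\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We sample rows with a $100B$-wise independent hash function and ignore updates to all other rows. We keep $B$-sparse recovery sketches of the test vectors of $Q$ and of $Q\cup R$. In each of $\lambda$ repetitions, we also hash the rows pairwise independently into $\lceil4B/D\rceil$ buckets. Each bucket keeps a $2D$-sparse recovery sketch of its entries in the columns $R$. We output FAIL if a test vector is not recovered, or if some sampled row of $C(R)\setminus C(Q)$ is not recovered from any bucket. Otherwise we have the required output for the sampled rows.

For (b), define the load of a sampled row as $\mathbf 1[i\in C(Q)]+\min\{\deg_R(i),D\}$. The total load is at most $B$ except with probability $\mu/B$, and then both test vectors are recovered. Consider a sampled row with $\deg_R(i)\le D$. By Markov's inequality, the other rows in its bucket have total load less than $D$ with probability at least $3/4$. The bucket then has at most $2D$ nonzero entries. So with high probability every such row is recovered in some repetition.

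For (a), let $U=C(Q\cup R)$, $\nu=p|U|$, and $h=50B$. First suppose $\nu\le3B$. For $J\subseteq U$ with $|J|\le h$, the Bonferroni inequalities determine the probability that the sample meets $U$ in exactly $J$, up to an error of $p^{|J|}\nu^h/h!$, from probabilities that involve at most $2h$ rows. The sample contains more than $h$ rows of $U$ with probability at most $\nu^h/h!$. Hence on $U$ it is within total variation distance $O(e^\nu\nu^h/h!)\le e^{-B}$ of an independent sample. If $\nu>3B$, apply the same bound to a subset of $U$ whose expected sample size lies in $[2B,3B]$. Then with high probability more than $B$ rows of $U$ are sampled, and we output FAIL.

The sampling hash function is a polynomial of degree $O(B)$ over a finite field. As in \cite{KNPW11}, we buffer $B$ updates, evaluate the polynomial on all of them in $\tO(B)$ time, and spread this work over the next $B$ updates.
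\end{proof}

\subsection{Random Masks}
Let $\mathcal S=\{0,1,2,4,8,\dots\}\cap[0,k]$, and let $k'>k/2$ be its largest element. Before the stream, we draw $k$ columns independently and uniformly. For $s\in\mathcal S$, let $Q_s$ be the set of the first $s$ draws, and let $D_s=\lambda d/\max\{s,1\}$. Random columns cover rows of high degree, as observed in \cite{BEM17}. Precisely, with high probability,
\begin{equation}\label{eq:mask}
\deg(i)\le D_s\quad\text{for all }s\in\mathcal S\text{ and }i\notin C(Q_s).
\end{equation}
We assume this from now on. The $k$ draws cover row $i$ with probability at least $\frac12\min\{1,k\deg(i)/d\}$, and they cover at most $\OPT$ rows. Therefore
\begin{equation}\label{eq:deg}
\sum_i\min\{\deg(i),d/k\}\le2\,\OPT\cdot d/k .
\end{equation}

\begin{lemma}\label{lem:rough}
There is a linear sketch of size $\tO(d)$, with $\tO(1)$ update time and polynomial decoding time, that with high probability either detects that $\bA=0$ or returns a power of two $V$ with $\OPT/64\le V\le\OPT$.
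\end{lemma}
\begin{proof}
Let $Q=Q_{k'}$ and $F=\max_{|S|\le k}f(Q\cup S)$, so that $\OPT\le F\le2\,\OPT$. For each power of two $p\in[1/n,1]$, keep $\lambda$ copies of Masked-Sample with mask $Q$, $R=[d]$, $D=D_{k'}$, and $B=\lambda^3d$. On each copy that does not fail, add $k$ greedy columns to $Q$, and let $W$ be the number of sampled rows covered. Chernoff bounds and a union bound over all $S$ give, with high probability,
\[ \tfrac12\,(pF/2-\lambda k)\le W\le2pF+\lambda k . \]
The copy reports $(W-\lambda k)/(4p)$ if $p<1$, and $W/2$ if $p=1$. No report exceeds $\OPT$.

Take the least $p$ with $pF\ge12\lambda k$, or $p=1$ if there is none. At this rate $\mu=O(\lambda^2d)$ by \eqref{eq:deg}, so with high probability some copy does not fail. That copy reports at least $F/32$. We round the largest report down to a power of two.
\end{proof}

\section{Maximum Coverage Algorithm}\label{sec:main}
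We now prove Theorem \ref{thm:main}. We first describe a greedy algorithm that has access to independent row samples, and then obtain these samples from a linear sketch.

At a high level, the argument goes as follows. Each column receives a random level. Columns at higher levels are rarer and are measured more precisely, as in the precision sampling of Andoni, Krauthgamer, and Onak~\cite{AKO11}. Greedy discounts each column according to its level, so it may overlook an optimal column that is slightly better than its choice. If it overlooks many of them, however, then other optimal columns drew high levels and have already been picked. Each of these removes a whole term from the usual greedy inequality, which pays for the overlooked ones.

The main difficulty is that a coarsely measured column, once picked, disturbs the marginal gains of precisely measured columns. We handle this with a signed estimator, and we randomize the picks so that they cannot overfit the samples.

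\subsection{Greedy with Random Precisions}
Fix a mask $Q$, a number of steps $T\le k-|Q|$, a value $V\in[1/64,\OPT]$, and an accuracy $\eta\in[1/(25k),1)$. In this subsection we discard the rows of $C(Q)$ from every $C_j$. Let $L\le\lambda$ be the least integer with $16^{-L}\le\eta$. For $\ell\in[L]$, set
\[ \rho_\ell=16^{1-\ell},\qquad\delta_\ell=\frac{16^{-\ell}}{100\lambda},\qquad\tau=\frac{\eta V}{10\lambda k}. \]
Let $p_\ell$ be the least power of two that is at least $\min\{1,100\lambda/(\tau\delta_\ell)\}$.

Each column $j$ will have a level $\ell(j)\in[L]$, and each level $a$ will have a row sample $X_a$. For a set $N$ of rows, let $\hat n_a(N)=|X_a\cap N|/p_a$. Given a set $S$ of columns, the \emph{level of a row} is the highest level of a column of $S$ that contains it, or $0$ if there is none. For $j\notin S$ with $\ell=\ell(j)$, let $N_{j,a}$ be the set of rows of $C_j$ at level $a$, and let $N_j=\bigcup_{a=0}^{\ell-1}N_{j,a}$. The marginal gain of $j$ is $\Delta_j=|N_{j,0}|$, and its \emph{score} is
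\begin{equation}\label{eq:score}
Y_j(S)=(1-10\delta_\ell)\,\hat n_\ell(N_j)-\sum_{a=1}^{\ell-1}(1-2\delta_a)\,\hat n_a(N_{j,a}).
\end{equation}
Let $R_a=\{j:\ell(j)\ge a\}$. The terms of \eqref{eq:score} that use $X_a$ depend only on the entries in $X_a\times R_a$.

\begin{algorithm}[ht]
\caption{Precision-Greedy$(Q,T,V,\eta)$}\label{alg:greedy}
\begin{algorithmic}[1]
\STATE Draw independent column levels $\ell(j)\in[L]$ with $\Pr[\ell(j)\ge\ell]=\rho_\ell$.
\STATE For each $\ell\in[L]$, put each row in $X_\ell$ independently with probability $p_\ell$.
\STATE Set $S_0=\emptyset$.
\FOR{$t=1,\dots,T$}
\STATE Pick $j_t\notin S_{t-1}$ with probability proportional to $\exp(Y_{j_t}(S_{t-1})/\tau)$. Set $S_t=S_{t-1}\cup\{j_t\}$.
\ENDFOR
\STATE Return $Q\cup S_T$.
\end{algorithmic}
\end{algorithm}

Line 5 is the exponential mechanism \cite{MT07}. We first show that a single sampled row has little influence on the entire run, adapting the privacy analysis of Gupta, Ligett, McSherry, Roth, and Talwar~\cite{GLMRT10}.

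Fix the column levels. Let $x$ list the indicators of $i\in X_a$ over the levels with $p_a<1$. Let $\omega=(j_1,\dots,j_T)$, and let $\mathcal L(\omega\mid x)$ be the probability of these picks given $x$. Call $(x,\omega)$ \emph{stable} if $\mathcal L(\omega\mid x')\ge e^{-\delta_a/4}\mathcal L(\omega\mid x)$ whenever $x'$ differs from $x$ in a single coordinate $(i,a)$.

\begin{lemma}\label{lem:stable}
With high probability, $(x,\omega)$ is stable.
\end{lemma}
\begin{proof}
Fix $x$ and $(i,a)$. Call a column \emph{active} at a step if picking it would move row $i$ from below level $a$ to level $a$, or from level $a$ to a higher level. Flipping coordinate $(i,a)$ changes $Y_j/\tau$ only for active $j$, and by at most $\theta=1/(p_a\tau)\le\delta_a/(100\lambda)$. The level of a row never decreases, so at most two picks are active.

Let $I_t$ indicate that pick $t$ is active, and let $q_t$ be its conditional expectation given the earlier picks. The conditional expectation of $2^{-I_t}$ is $1-q_t/2\le e^{-q_t/2}$, so the partial products of $2^{-I_t}e^{q_t/2}$ form a supermartingale. Since $\sum_tI_t\le2$, we get $\E\exp(\sum_tq_t/2)\le4$. Hence $\sum_tq_t\le\lambda$ except with probability $4e^{-\lambda/2}$.

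The flip multiplies the product of the numerators in line 5 by at least $e^{-2\theta}$. It multiplies the normalizing sum at step $t$ by at most $1+(e^\theta-1)q_t\le e^{2\theta q_t}$. The likelihood ratio is therefore at least $e^{-2\theta(1+\lambda)}\ge e^{-\delta_a/4}$. A union bound over $(i,a)$ finishes the proof.
\end{proof}

Stability keeps adaptively chosen estimates accurate \cite{DFH15}. We need a version with multiplicative error, which we prove directly.

\begin{lemma}\label{lem:acc}
With high probability, for every $t\le T$ and every $j\notin S_{t-1}$, with $\ell=\ell(j)$ and all quantities evaluated at $S_{t-1}$,
\[ (1-11\delta_\ell)\Delta_j-\lambda\tau\ \le\ Y_j\ \le\ (1-9\delta_\ell)\Delta_j+3\sum_{a=1}^{\ell-1}\delta_a|N_{j,a}|+\lambda\tau . \]
\end{lemma}
\begin{proof}
The scores contain at most $kdL$ terms $\hat n_a(N)$ in total, and each set $N$ is determined by $\omega$ and the column levels. We show that with high probability all of these terms satisfy
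\begin{equation}\label{eq:acc}
\big|\hat n_a(N)-|N|\big|\le\delta_a|N|+\tau .
\end{equation}
This is trivial if $p_a=1$. Otherwise condition on $\omega$, and write $p=p_a$, $\delta=\delta_a$, and $W=|X_a\cap N|$. Let $\pi(w)$ be the conditional probability that $W=w$. Let $\pi^*(w)$ be the conditional probability that $W=w$ and $(x,\omega)$ is stable, and let $\xi$ be the conditional probability of instability.

From a stable $x$ with $W=w$, we can remove one of $w$ sampled rows of $N$. Each resulting $x'$ arises in at most $|N|-w+1$ ways. Stability therefore gives
\[ w\,\pi^*(w)\le e^{\delta/4}\,\frac{p}{1-p}\,(|N|-w+1)\,\pi(w-1). \]
For $w\ge(1+\delta)p|N|+1$ this implies $\pi^*(w)\le\frac{e^{\delta/4}}{1+\delta}\pi(w-1)\le e^{-\delta/2}\pi(w-1)$. Summing, for such $w$ we have
\[ \Pr[W\ge w\mid\omega]\le e^{-\delta/2}\Pr[W\ge w-1\mid\omega]+\xi. \]
Adding a row instead gives $(|N|-w)\pi^*(w)\le e^{\delta/4}\frac{1-p}p(w+1)\pi(w+1)$. So $\pi^*(w)\le e^{-\delta/2}\pi(w+1)$ for $w\le(1-\delta)p|N|-1$, and the lower tail obeys the symmetric recursion. Iterating $h=\lceil\lambda/\delta\rceil$ times,
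\[ \Pr\big[\,|W-p|N||>\delta p|N|+h+2\ \big|\ \omega\big]\le2e^{-\lambda/2}+2h\xi . \]
We have $(h+2)/p\le\tau$ and $h=O(k\lambda^2)$. Averaging over $\omega$ and using Lemma \ref{lem:stable} proves \eqref{eq:acc}.

Substituting \eqref{eq:acc} into \eqref{eq:score} gives
\[ (1-11\delta_\ell)|N_j|-\sum_{a=1}^{\ell-1}(1-\delta_a)|N_{j,a}|-L\tau\le Y_j\le(1-9\delta_\ell)|N_j|-\sum_{a=1}^{\ell-1}(1-3\delta_a)|N_{j,a}|+L\tau . \]
The lemma follows because $|N_j|=\Delta_j+\sum_{a=1}^{\ell-1}|N_{j,a}|$ and $\delta_a\ge16\delta_\ell$ for $a<\ell$.
\end{proof}

Line 5 is equivalent to maximizing $Y_j+\tau g_{t,j}$, where the $g_{t,j}$ are independent standard Gumbel variables. With high probability $|g_{t,j}|\le\lambda$ for all $t$ and $j$. Define
\[ M_t=Y_{j_t}(S_{t-1})+\tau g_{t,j_t}+2\lambda\tau,\qquad G_t=\OPT-f(Q\cup S_t). \]
By Lemma \ref{lem:acc}, every $j\notin S_{t-1}$ has $(1-11\delta_{\ell(j)})\Delta_j\le M_t$. Hence $M_t\ge0$ and
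\begin{equation}\label{eq:thr}
\Delta_j\le(1+12\delta_{\ell(j)})M_t .
\end{equation}
The next lemma shows that, in total, the optimal columns behave as if they were all at the top level. It uses the fact that deleting unpicked columns does not change a greedy run, which is familiar from distributed submodular maximization \cite{KMVV13,BENW15}.

\begin{lemma}\label{lem:opt}
With high probability, $G_{t-1}\le(k+\frac13)(1+12\delta_L)M_t$ for every $t\le T$.
\end{lemma}
\begin{proof}
Let $O$ be an optimal set of exactly $k$ columns. Condition on the row samples, the Gumbel variables, and the levels of the columns outside $O$. A \emph{description} consists of a step $t$, a set $P\subseteq O$, and a level for each column of $P$. It determines a run of $t$ steps on the columns $([d]\setminus O)\cup P$; we ignore descriptions with fewer than $t$ such columns. This run determines $M_t$ and the gains $\Delta_o$ at step $t$, and it does not use the levels of $O\setminus P$.

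For $o\in O\setminus P$, let $\ell^*(o)$ be the largest $\ell\in[L]$ with $\Delta_o\le(1+12\delta_\ell)M_t$, or $0$ if there is none. Put
\[ \Sigma=\sum_{o\in O\setminus P:\ \ell^*(o)<L}16^{-\ell^*(o)} . \]
Call the description \emph{consistent} if $\ell(o)\le\ell^*(o)$ for all $o\in O\setminus P$. For $a<L$ we have $\Pr[\ell(o)\le a]=1-16^{-a}$, so a description is consistent with probability at most $e^{-\Sigma}$. There are at most $k(kL)^r$ descriptions with $|P|=r$. Thus, except with probability $k\sum_{r\ge0}(kL)^re^{-(r+1)\lambda}\le2ke^{-\lambda}$, every consistent description has $\Sigma\le(|P|+1)\lambda$.

Now take $P=O\cap S_t$ with its true levels. The score $Y_j(S)$ uses only the levels of $S\cup\{j\}$, so the described run equals the true run for $t$ steps. The description is consistent by \eqref{eq:thr}. Since $12\delta_\ell=0.12\cdot16^{-\ell}/\lambda$,
\[ \sum_{o\in O\setminus P}\Delta_o\le M_t\big(k-|P|+0.12(|P|+1)+12\delta_Lk\big). \]
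By submodularity, $G_{t-1}\le\sum_{o\in O\setminus S_{t-1}}\Delta_o$. If $j_t\notin O$, this is the sum just bounded. If $j_t\in O$, there is one more term, of size at most $(1+12\delta_1)M_t\le1.01M_t$, but then $|P|\ge1$. In both cases $G_{t-1}\le M_t(k+\frac13+12\delta_Lk)$.
\end{proof}

\begin{lemma}\label{lem:greedy}
Let $\gamma=1-1/(k+\frac13)$. With high probability, $G_T\le\gamma^TG_0+\eta\,\OPT$.
\end{lemma}
\begin{proof}
For the column $j=j_t$ picked at step $t$, let
\[ b_t=\delta_{\ell(j)}\Delta_j,\qquad r_t=\sum_{a=1}^{\ell(j)-1}\delta_a|N_{j,a}|. \]
The upper bound in Lemma \ref{lem:acc} gives $\Delta_j\ge M_t+9b_t-3r_t-4\lambda\tau$. Lemma \ref{lem:opt} gives $M_t\ge G_{t-1}/(k+\frac13)-12\delta_L\OPT/k$. Therefore
\[ G_t\le\gamma G_{t-1}-(9b_t-3r_t)+4\lambda\tau+12\delta_L\OPT/k . \]
A row first covered at level $a$ contributes $\delta_a$ to $\sum_tb_t$. It leaves each level at most once, so it contributes at most $\delta_a+\delta_{a+1}+\dots\le\frac{16}{15}\delta_a$ to $\sum_tr_t$. The weights $\gamma^{T-t}$ lie in $[1/e,1]$, since $\gamma^{k-1}\ge(1-1/k)^{k-1}\ge1/e$. It follows that
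\[ \sum_t\gamma^{T-t}(9b_t-3r_t)\ge\Big(\frac9e-\frac{16}5\Big)\sum_tb_t\ge0 . \]
Unrolling the recursion, the remaining terms total at most $4\lambda k\tau+12\delta_L\OPT\le\eta\,\OPT$.
\end{proof}

\subsection{The Linear Sketch}
We now obtain the samples from the stream. Rows of high degree are expensive to store, so we remove them with a random mask. We choose the mask so that it covers rows at twice the rate that greedy needs, and this surplus pays for the columns it uses.

\begin{algorithm}[ht]
\caption{Precision-Coverage-LS$(\bA,k,\eps)$}\label{alg:ls}
\begin{algorithmic}[1]
\STATE Keep the sketch of Lemma \ref{lem:rough}, and an $L_0$ sketch of the test vector of each $Q_s$.
\FOR{each power of two $V\in[1/64,n]$, each $s\in\mathcal S$, and each of $\lambda$ independent copies}
\STATE Set $\eta=\max\{\eps,(s+1)/(25k)\}$. Draw and store the column levels of Algorithm \ref{alg:greedy}.
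\STATE For each $\ell\in[L]$, keep Masked-Sample with rate $p_\ell$, columns $R_\ell$, mask $Q_s$, $D=\lceil2\rho_\ell D_s\rceil+\lambda$, and $B=\lceil\lambda^7d/\eta\rceil$.
\ENDFOR
\STATE \textbf{Upon a query:} compute $V$, and estimates $\hat f_s\in[f(Q_s)/2,f(Q_s)]$. If $\bA=0$, return any set.
\STATE Let $s$ be the largest element of $\mathcal S$ with $\hat f_s\ge128sV/k$.
\STATE Take the first copy for $(V,s)$ in which no level fails, and run Precision-Greedy$(Q_s,k-s,V,\eta)$ with its levels and samples.
\end{algorithmic}
\end{algorithm}

Below we condition on the masks and on correct estimates in line 6. These are independent of the copies. The choice $s=0$ always qualifies in line 7.

\begin{lemma}\label{lem:choice}
The chosen $s$ satisfies $2s\,\OPT/k\le f(Q_s)\le512s\,\OPT/k$, and
\[ \sum_i\min\{\deg(i),D_s\}=O(\lambda^2\,\OPT\cdot d/k). \]
\end{lemma}
\begin{proof}
The lower bound on $f(Q_s)$ follows from line 7, and it implies $s\le k/2$. Every larger $s'\in\mathcal S$ has $f(Q_{s'})\le256s'\,\OPT/k$. For $s\ge1$, the upper bound follows from $Q_s\subseteq Q_{2s}$.

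Let $m_i=\min\{\deg(i),D_s\}$. The rows with $m_i\le D_{k'}$ contribute $O(\lambda\,\OPT\cdot d/k)$ by \eqref{eq:deg}. Every other row has $D_{s'}<m_i\le2D_{s'}$ for some $s'\in\mathcal S$ with $s'>s$, and it lies in $C(Q_{s'})$ by \eqref{eq:mask}. Each of the at most $\lambda$ values of $s'$ thus contributes at most $2D_{s'}f(Q_{s'})=O(\lambda\,\OPT\cdot d/k)$.
\end{proof}

\begin{lemma}\label{lem:nofail}
With high probability, line 8 finds a copy in which no level fails.
\end{lemma}
\begin{proof}
Fix a copy and a level $\ell$. By \eqref{eq:mask} and a Chernoff bound, with high probability $\deg_{R_\ell}(i)\le D$ for all $i\notin C(Q_s)$. We have $\rho_\ell>\eta\ge(s+1)/(25k)$. This gives $D=O(\rho_\ell D_s)$ and, by Lemma \ref{lem:choice}, $f(Q_s)/\rho_\ell=O(\OPT)$. Also $p_\ell\rho_\ell=O(\lambda^3k/(\eta V))$. Averaging the quantity $\mu$ of Lemma \ref{lem:sample} over the levels of the columns, we get
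\[ \E\mu\le p_\ell\rho_\ell\Big(\frac{f(Q_s)}{\rho_\ell}+O(1)\sum_i\min\{\deg(i),D_s\}\Big)=O(\lambda^5d/\eta). \]
So each level fails with probability $O(\lambda^{-2})$, and each copy fails with probability at most $1/2$.
\end{proof}

\begin{lemma}\label{lem:correct}
With high probability, Algorithm \ref{alg:ls} covers at least $(1-1/e-\eps)\OPT$ rows.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:sample}(a), with high probability each copy that does not fail agrees with a run of Algorithm \ref{alg:greedy} on independent samples. By a union bound, Lemma \ref{lem:greedy} holds for all of these runs, and hence for the selected one.

By Lemma \ref{lem:choice}, $G_0\le e^{-2s/k}\OPT$. By convexity of $1/x$,
\[ \ln\frac1\gamma=\int_{k-2/3}^{k+1/3}\frac{dx}{x}\ge\frac1{k-1/6}\ge\frac1k\Big(1+\frac1{6k}\Big). \]
Since $(s+1)/(6k)\le1/3$, it follows that
\[ \gamma^{k-s}e^{-2s/k}\le\exp\Big(-1-\frac{s+1}{6k}\Big)\le\frac1e-\frac{s+1}{25k}. \]
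Hence $G_{k-s}\le\big(\frac1e-\frac{s+1}{25k}+\eta\big)\OPT\le(\frac1e+\eps)\OPT$.
\end{proof}

Algorithm \ref{alg:ls} keeps $\tO(1)$ sketches, each with $\tO(1)$ update time and size $\tO(d/\eta)$, where $\eta\ge\max\{\eps,1/(25k)\}$. The scores can be computed from the recovered entries in polynomial time, and it suffices to compute the probabilities in line 5 of Algorithm \ref{alg:greedy} to $O(\lambda)$ bits. Together with Lemma \ref{lem:correct}, this proves Theorem \ref{thm:main}.

\subsection{Targeted Fingerprinting}
As shown in \cite{EEM25}, targeted fingerprinting is maximum coverage on the matrix with entries $A_{ij}-A_{uj}$. We store row $u$ in $\tO(d)$ space and, after the stream, subtract it from every row by updating the sketch. This gives Corollary \ref{cor:fing}.

\section{A $(1-\eps)$ Approximation}\label{sec:exp}
We now prove Theorem \ref{thm:exp}. The idea is to sample rows at a rate roughly inversely proportional to their degree. A good solution leaves few rows of high degree uncovered, so we count the uncovered ones, and a low rate is enough. Write $\gap(S)=\OPT-f(S)$.

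\begin{lemma}\label{lem:exchange}
If $|S|\le k$ and $s\in\mathcal S$, then $|C(Q_s)\setminus C(S)|\le\gap(S)+s\,\OPT/k$. Moreover, some $S^*\supseteq Q_s$ with $|S^*|\le k$ has $\gap(S^*)\le s\,\OPT/k$.
\end{lemma}
\begin{proof}
Pad $S$ with empty columns to size $k$ and delete $s$ of its columns at random. Each covered row stays covered with probability at least $1-s/k$. So some $S'\subseteq S$ with $|S'|\le k-s$ has $f(S')\ge f(S)-s\,\OPT/k$. The first claim follows from $\OPT\ge f(S'\cup Q_s)\ge f(S')+|C(Q_s)\setminus C(S)|$. For the second, take $S$ optimal and $S^*=S'\cup Q_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
If $\eps<1/n$, we store $\bA$. Otherwise let $s_0$ be the largest element of $\mathcal S$ that is at most $\eps k$. We consider only sets $S\supseteq Q_{s_0}$ with $|S|\le k$, and only indices $s\ge s_0$ in $\mathcal S$. These indices satisfy $\bar s:=\max\{s,1\}>\eps k/2$.

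For $s<k'$, let $s^+\le2\bar s$ be the next element of $\mathcal S$, and let $z_s(S)$ count the rows of $C(Q_{s^+})\setminus C(Q_s)$ that $S$ does not cover. Let $z_{k'}(S)=|C(S)\setminus C(Q_{k'})|$. Then
\begin{equation}\label{eq:dec}
f(S)=f(Q_{k'})+z_{k'}(S)-\sum_{s_0\le s<k'}z_s(S).
\end{equation}
Every $s$ satisfies $z_s(S)\le\gap(S)+2\bar s\,\OPT/k$. This follows from Lemma \ref{lem:exchange} if $s<k'$, and from $k'>k/2$ if $s=k'$.

We keep the sketch of Lemma \ref{lem:rough}. For each possible $V$ and each $s$, we keep $\lambda$ copies of Masked-Sample with mask $Q_s$, $R=[d]$, $D=D_s$, and $B=\lambda^5d/\eps^2$. The rate $p_s$ is $\min\{1,8\lambda^3\bar s/(\eps^2V)\}$, rounded up to a power of two. For the correct $V$, \eqref{eq:deg} gives $\mu=O(\lambda^4d/\eps^2)$, so with high probability some copy for each $s$ does not fail. Such a copy contains the entire sampled rows outside $C(Q_s)$. It therefore gives an estimate $\hat z_s(S)$, the sampled count divided by $p_s$.

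Let $\alpha_s=\eps k/(4\lambda\bar s)\le1/(2\lambda)$. The estimate is exact if $p_s=1$. Otherwise Bernstein's inequality gives, except with probability $2e^{-\Omega(k\lambda)}$,
\[ |\hat z_s(S)-z_s(S)|\le\alpha_sz_s(S)+\frac{k\lambda}{\alpha_sp_s}\le\frac{\gap(S)}{2\lambda}+\frac{\eps\,\OPT}{\lambda}. \]
We take a union bound over all $S$, all $s$, and all copies. There are at most $\lambda$ indices $s$. So, apart from the constant $f(Q_{k'})$, we can estimate \eqref{eq:dec} for every $S$ with error at most $\gap(S)/2+\eps\,\OPT$.

We output the set $\hat S$ with the largest estimate. Comparing it with the set $S^*$ of Lemma \ref{lem:exchange} for $s_0$ gives
\[ \gap(\hat S)\le\tfrac32\gap(S^*)+\tfrac12\gap(\hat S)+2\eps\,\OPT . \]
Hence $\gap(\hat S)\le7\eps\,\OPT$, and we rescale $\eps$.
\end{proof}

\section{Lower Bound for Polynomial-Time Algorithms}\label{sec:lb}
We prove Theorem \ref{thm:lb} by turning a small-space algorithm into a test that violates Hypothesis \ref{hyp}. We hide the vertices of the hypergraph, as \emph{heavy} columns, among many slightly smaller \emph{light} columns. If the hypergraph has a nearly perfect cover, the algorithm must return a solution of value about $(1-1/e)n$. If the hypergraph is random, such a solution must consist mostly of heavy columns, and a small sketch cannot identify them.

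In this section $k$ is large, and we use the parameters
\[ \lambda=c_0\lceil\log k\rceil,\quad\beta=\lambda^2/q,\quad m=qk,\quad J=3000q,\quad d=mJ,\quad n=\lceil k\lambda/\beta^2\rceil\le q^2k . \]
Let $r$ be the least even integer that is at least $2q(1-0.9\beta)$. Since $\log^7k\le q\le k$, we have $q\ge3\lambda^6$, $q\le r\le2q$, and $\beta^2r\le1$. Suppose that for all large $k$ the algorithm uses at most $dq/(60\lambda^6)$ bits.

\subsection{The Reduction}
Define a distribution $\mathcal P$ on $\{\pm1\}^r$ in two stages. First draw $e$ with probability proportional to $\exp(-(\sum_je_j)^2/(2\lambda))$. Then independently reset each coordinate to $+1$ with probability $\beta$. The distribution is exchangeable, and the expected number of $+1$ entries is $r(1+\beta)/2$.

Let $Z$ be the mean of $\exp(-(\sum_je_j)^2/(2\lambda))$ over uniform signs, so $Z\ge\binom r{r/2}2^{-r}\ge1/\sqrt{2r}$. After the first stage, $|\sum_je_j|\le\lambda$ except with probability $e^{-\lambda/2}/Z$. The second stage then flips at least $0.95\lambda^2$ coordinates, except with probability $e^{-\Omega(\lambda^2)}$. Since $r/2\ge q-0.9\lambda^2$, a draw from $\mathcal P$ has at least $q$ entries equal to $+1$ with probability $1-o(1/n)$.

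\begin{algorithm}[ht]
\caption{Cover-Test (edges $F_1,\dots,F_n\subseteq[m]$ of size $q$)}\label{alg:test}
\begin{algorithmic}[1]
\STATE Index the columns by $[m]\times[J]$. For each $g\in[m]$, choose one heavy column $(g,H_g)$ uniformly. Let $H$ be the set of heavy columns.
\STATE For each $i$, let $w_i$ be the number of $+1$ entries in a fresh draw from $\mathcal P$. If some $w_i<q$, accept.
\STATE Extend $F_i$ uniformly to sets $F_i\subseteq E_i\subseteq\Gamma_i\subseteq[m]$ with $|E_i|=w_i$ and $|\Gamma_i|=r$.
\STATE Call $(i,g,c)$ a \emph{position} if $g\in\Gamma_i$. At a heavy position, set the sign $e$ to $+1$ if $g\in E_i$, and to $-1$ otherwise. At a light position, choose $e$ uniformly.
\STATE At every position, choose a uniform sign $x$ and set $y=xe$. Stream all the values $x$ and then all the values $y$, as updates to the entries $(i,(g,c))$.
\STATE Let $S$ be the algorithm's output. Accept if $f(S)\ge(1-1/e-3/q)n$.
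\end{algorithmic}
\end{algorithm}

The final entry at a position is nonzero exactly when its sign is $+1$. In particular, column $(g,H_g)$ contains every row $i$ with $g\in F_i$. If $k$ vertices meet $(1-2/q)n$ edges, then $\OPT\ge(1-2/q)n$, and the test accepts with probability at least $2/3$.

From now on the edges are random. Up to the $o(1)$ probability of stopping in line 2, the input then has the following distribution, which we use below. The sets $\Gamma_i$ are independent uniform $r$-sets and are independent of $H$. The heavy signs in each row are drawn independently from $\mathcal P$, and the light signs are uniform.

\begin{lemma}\label{lem:light}
With probability $1-o(1)$, every set $S$ with $|S|\le k$ and $|S\cap H|<2k/3$ has $f(S)<(1-1/e-3/q)n$.
\end{lemma}
\begin{proof}
Fix $H$, $S$, and a row $i$, and condition on $w_i$. Reveal the elements of $\Gamma_i$ one at a time, starting with $E_i$. Given the past, an element causes $S$ to cover the row with probability at most $(|S\setminus H|/2+|S\cap H|)/(m-r)$ if it lies in $E_i$. For the other elements the bound is $|S\setminus H|/(2(m-r))$. Both bounds are at most $2/q$.

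Multiply the complementary probabilities and apply Jensen's inequality to $w_i$. The row is uncovered with probability at least $e^{-\kappa}$, where
\[ \kappa=\big(1+O(1/q)\big)\frac r{2m}\big(|S|+\beta|S\cap H|\big)\le\big(1+O(1/q)\big)(1-0.9\beta)(1+2\beta/3)\le1-\beta/5 . \]
So the row is covered with probability at most $1-1/e-\beta/14$. The rows are independent, and $\beta/28>3/q$. By Hoeffding's inequality, $S$ violates the lemma with probability at most $e^{-k\lambda/392}$. We take a union bound over at most $(d+1)^k$ sets.
\end{proof}

\subsection{Finding Heavy Columns}
It remains to show that $S$ rarely contains $2k/3$ heavy columns. We use a truncated second moment argument, in the spirit of \cite{RXZ19}. It needs a bound on how much two independent draws from $\mathcal P$ correlate. All densities below are relative to the uniform distribution. For independent $e,e'\sim\mathcal P$, let $K_b$ be the density of $(e_1e'_1,\dots,e_be'_b)$, with $K_0=1$.

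\begin{lemma}\label{lem:kernel}
There is an absolute constant $c_1$ such that, for $0\le b\le r$, $z\in\{\pm1\}^b$, and $v=\sum_jz_j$,
\[ K_b(z)\le4r\qquad\text{and}\qquad K_b(z)\le\exp\big(\beta^2v+c_1\lambda(v^2+b)/r^2\big). \]
\end{lemma}
\begin{proof}
Assume $b\ge1$. Let $\theta\sim N(0,1/\lambda)$. Since $\E e^{\mathrm i\theta a}=e^{-a^2/(2\lambda)}$, we have $Z=\E\cos^r\theta$, and the first stage of $\mathcal P$ has density $Z^{-1}\E[\cos^r\theta\prod_j(1+\mathrm ie_j\tan\theta)]$. The second stage replaces $\mathrm i\tan\theta$ by $\mu=\beta+\mathrm iu$, where $u=(1-\beta)\tan\theta$. With primes denoting an independent copy,
\begin{equation}\label{eq:K}
K_b(z)=Z^{-2}\,\E\Big[\cos^r\theta\,\cos^r\theta'\prod_{j\le b}(1+\mu\mu'z_j)\Big].
\end{equation}
We have $\cos^2\theta+|\mu\cos\theta|^2\le1+\beta^2$, so Cauchy--Schwarz gives $|\cos\theta\cos\theta'(1\pm\mu\mu')|\le1+\beta^2$. The integrand thus has modulus at most $(1+\beta^2)^r\le2$, and $K_b\le2/Z^2\le4r$. Since $\beta^2|v|\le1$, this also proves the second bound when $|v|>r/2$.

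Now let $|v|\le r/2$. The region where $\max\{|\theta|,|\theta'|\}>0.1$ contributes at most $16re^{-\lambda/200}\le r^{-2}$ to \eqref{eq:K}. Call its complement $\Omega$. The inequality $|1+\zeta|^2\le\exp(2\operatorname{Re}\zeta+|\zeta|^2)$ gives
\[ \Big|\prod_{j\le b}(1+\mu\mu'z_j)\Big|\le e^{\beta^2v-a+a'},\qquad a=uu'v,\quad a'=\tfrac b2(\beta^2+u^2)(\beta^2+u'^2). \]
Let $\E^*$ denote expectation under the probability measure obtained by reweighting with $Z^{-2}\cos^r\theta\cos^r\theta'$. This measure is symmetric under $\theta\mapsto-\theta$, so we may replace $e^{-a}$ by $\cosh a$. Using $e^{a'}\cosh a\le1+(a^2+a')e^{|a|+a'}$,
\[ K_b(z)\le r^{-2}+e^{\beta^2v}\Big(1+\E^*\big[\mathbf 1_\Omega\,(a^2+a')e^{|a|+a'}\big]\Big). \]
On $\Omega$ we have $|u|\le1.01|\theta|$ and $|u'|\le1.01|\theta'|$, and hence $|a|+a'\le1+0.3r(\theta^2+\theta'^2)$. The reweighted measure has Lebesgue density at most $\lambda r\,e^{-r(\theta^2+\theta'^2)/2}$ on $\Omega$. The last expectation is therefore at most a Gaussian integral, of size
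\[ O(\lambda)\big(v^2/r^2+b(\beta^2+1/r)^2\big)=O(\lambda)(v^2+b)/r^2 . \]
The term $r^{-2}$ is absorbed because $b\ge1$ and $e^{\beta^2v}\ge1/e$.
\end{proof}

\begin{lemma}\label{lem:heavy}
$\Pr[\,|S\cap H|\ge2k/3\,]\le1/20+o(1)$.
\end{lemma}
\begin{proof}
Fix the algorithm's random bits, and let $M$ be its memory after the updates $x$. Then $M$ is a function of $(\Gamma,x)$, which is independent of $H$, and $S$ is a function of $(\Gamma,M,y)$.

\emph{Truncation.} Let $x_H$ be the restriction of $x$ to the heavy positions, and let $\phi_H$ be its density given $(\Gamma,M)$. The $J$ cyclic shifts of $H$ partition the columns, and each shift is distributed as $H$. Mutual information is superadditive over independent blocks, so
\[ \E\log_2\phi_H(x_H)=I(M;x_H\mid\Gamma,H)\le\frac1J\cdot\frac{dq}{60\lambda^6}=\frac t{20},\qquad\text{where }t=\frac{mq}{3\lambda^6}. \]
The negative part of $\log_2\phi_H(x_H)$ has mean at most $1$. By Markov's inequality, $\phi_H(x_H)\le2^t$ except with probability $1/20+o(1)$.

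Let $g_H$ be the sub-probability density of $y$ given $(\Gamma,M,H)$, restricted to the event $\phi_H(x_H)\le2^t$. It depends only on the heavy positions of $y$. The probability that this event holds and $|S\cap H|\ge2k/3$ equals $\E\,\Xi$, where
\[ \Xi=\E_H\big[g_H(y)\,\mathbf 1[|S\cap H|\ge2k/3]\big] \]
and $y$ is now uniform and independent of $(\Gamma,M)$. Let $H'$ be an independent copy of $H$. If both $H$ and $H'$ contain $2k/3$ columns of $S$, then $|H\cap H'|\ge k/3$. Hence
\begin{equation}\label{eq:second}
(\E\,\Xi)^2\le\E\,\Xi^2\le\E_{H,H'}\Big[\mathbf 1[|H\cap H'|\ge k/3]\ \E_{\Gamma,M}\E_y\,g_H(y)g_{H'}(y)\Big].
\end{equation}

\emph{Bounding one pair.} Fix $H$ and $H'$ with $w=|H\cap H'|\ge k/3$. Let $b_i$ be the number of positions of row $i$ in the common columns. Averaging over $y$ gives
\[ \E_y\,g_Hg_{H'}=\sum_z\nu(z)\prod_iK_{b_i}(z_i). \]
Here $\nu$ is the law, on the common positions, of the coordinatewise product of independent draws from the truncated laws of $x_H$ and $x_{H'}$. It has mass at most $1$ and density at most $2^t$.

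Let $b^*=\lambda rw/m$, so that $\lambda/3\le b^*\le2\lambda w/k$. Call row $i$ \emph{bad} if $b_i>b^*$. Over the choice of $\Gamma$, the rows are bad independently, each with probability at most $(e/\lambda)^{b^*}\le1/(4rn)$. For a bad row we use $K_{b_i}\le4r$. For the other rows, Lemma \ref{lem:kernel} bounds the product by $e^\Psi$, where
\[ \Psi=\sum_{i\text{ not bad}}\big(\beta^2v_i+c_1\lambda(v_i^2+b_i)/r^2\big) \]
and $v_i$ is the sum of the entries of $z_i$.

Set $p=t/w$, so that $1\le p\le q^2/\lambda^6$ and $p\,c_1\lambda b^*/r^2\le1/8$. A sum $v$ of $b$ uniform signs satisfies $\E e^{\alpha v}\le e^{\alpha^2b/2}$. It also satisfies $\E e^{\alpha v^2}\le e^{2\alpha b}$ when $0\le\alpha b\le1/4$. We apply H\"older's inequality, and then Cauchy--Schwarz within each row:
\[ \ln\sum_z\nu(z)e^{\Psi(z)}\le\frac1p\ln\Big(2^t\,\E_{z\text{ uniform}}\,e^{p\Psi(z)}\Big)\le\frac tp+nb^*\Big(p\beta^4+\frac{3c_1\lambda}{r^2}\Big). \]
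We have $nb^*\le3\lambda^2w/\beta^2$, $p\beta^2\lambda^2\le1$, and $\beta r\ge\lambda^2$. So the right side is at most $w+3w+9c_1w/\lambda\le5w$. This holds for every $M$. Averaging the factors from the bad rows over $\Gamma$ gives
\[ \E_{\Gamma,M}\E_y\,g_Hg_{H'}\le(1+1/n)^ne^{5w}\le e^{5w+1}. \]

\emph{Summing over pairs.} For $w\ge k/3$ we have
\[ \Pr[|H\cap H'|=w]\le\binom mwJ^{-w}\le(3eq/J)^w=(e/1000)^w. \]
Since $e^6/1000<1/2$, the right side of \eqref{eq:second} is at most $e\sum_{w\ge k/3}2^{-w}=o(1)$.
\end{proof}

By Lemmas \ref{lem:light} and \ref{lem:heavy}, Cover-Test accepts a random hypergraph with probability at most $1/20+o(1)$. It runs in polynomial time whenever the streaming algorithm does, which contradicts Hypothesis \ref{hyp}. Since $\lambda=\Theta(\log d)$ and $q=1/\eps$, this proves Theorem \ref{thm:lb}.

\end{document}
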